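# Second-order asymptotics for the block counting process of an arbitrary Λ-coalescent that comes down from infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_t$ be the number of blocks at time $t$ of a standard $\Lambda$-coalescent that comes down from infinity at speed $v$. Limic and Talarczyk identified the small-time fluctuations of $N/v$ when $\Lambda$ has a density equivalent to $Ay^{-\beta}$ at zero, $0<\beta<1$, and when $\Lambda$ has an atom at zero. We treat every $\Lambda$. We show that $N_t$ has a nondegenerate limit law as $t\to0$, under some deterministic centering and scaling, if and only if $\Lambda([0,x])$ is regularly varying at zero. The index is then $1-\beta$ with $\beta\in[0,1]$, and the limit is $(1+\beta)$-stable. We also determine exactly when a functional limit theorem holds. For $\beta=0$ this yields a new one-parameter family of $1$-stable limit processes. The results follow from an approximation of $N$, at the scale of its fluctuations, by a process with independent increments, which requires no regularity of $\Lambda$. Along subsequences, every infinitely divisible law with one-sided jumps can occur.

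## 1. Introduction and main results

### 1.1. Background

Let $\Lambda$ be a probability measure on $[0,1]$ with $\Lambda(\{1\})=0$. Any other total mass amounts to a linear change of time. The $\Lambda$-coalescent of Pitman [16] and Sagitov [17] is a Markov process on the partitions of $\mathbb N$. When its restriction to $\{1,\dots,n\}$ has $b$ blocks, each group of $k\ge2$ of them merges at rate $\int y^{k-2}(1-y)^{b-k}\Lambda(dy)$. We start it from the partition into singletons and write $N_t$ for the number of blocks at time $t$. Put
$$\Psi(q)=\int_{[0,1]}\big((1-y)^q-1+qy\big)\frac{\Lambda(dy)}{y^2},\qquad T(q)=\int_q^\infty\frac{dp}{\Psi(p)},\qquad q>1 .$$
Integrands of this kind are always extended to $y=0$ by continuity.

By Schweinsberg's criterion [18] (see also [3]), the coalescent *comes down from infinity*, meaning that $N_t<\infty$ for all $t>0$, exactly when $T$ is finite. **This is assumed throughout.** Let $v$ be the inverse function of $T$, so that $v'=-\Psi(v)$. Berestycki, Berestycki and Limic [2, Theorem 1] proved that
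$$N_t/v_t\to1\quad\text{almost surely as }t\to0. \tag{1.1}$$
They work with an asymptotically equivalent speed; for the form (1.1) see [11, Lemma 2.2] and [12, Section 1.2].

The fluctuations in (1.1) have been found in two cases, both by Limic and Talarczyk. In [11, Theorem 1.2], $\Lambda$ has near zero a density equivalent to $Ay^{-\beta}$ with $0<\beta<1$, and $\varepsilon^{-1/(1+\beta)}(N_{\varepsilon t}/v_{\varepsilon t}-1)$ converges to a $(1+\beta)$-stable process. In [12], $\Lambda(\{0\})>0$ and the limit is Gaussian, which extends the central limit theorem for Kingman's coalescent [7]. Lin and Mallein [13] gave another proof of the one-dimensional limit for Beta$(1-\beta,1+\beta)$-coalescents. Related results include central limit theorems for birth and death processes started from infinity [1], and limit theorems for coalescents of Bolthausen–Sznitman type, which stay infinite [15, 19].

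These results give sufficient conditions only. Here we find necessary and sufficient ones, and we describe the fluctuations when they fail.

### 1.2. Main results

Set
$$F(x)=\Lambda([0,x]),\qquad h(q)=\Psi(q)/q,\qquad g(t)=1/h(v_t).$$
For $\beta\in[0,1]$ consider the condition
$$F\text{ is regularly varying at }0\text{ with index }1-\beta. \tag{R$_\beta$}$$
Let $L$ be a standard Brownian motion if $\beta=1$. If $\beta<1$, let $L$ be the $(1+\beta)$-stable Lévy process with Lévy measure $(1-\beta)y^{-2-\beta}dy$ on $(0,\infty)$. It is centered when $\beta>0$; when $\beta=0$, precisely the jumps of size at most $1$ are compensated.

**Theorem 1.1.** *The following are equivalent.*

1. *There exist $a_t\in\mathbb R$ and $b_t>0$ such that $(a_t-N_t)/b_t$ converges in law to a nondegenerate limit as $t\to0$.*
2. *$F$ is regularly varying at $0$.*

*In this case $(\mathrm R_\beta)$ holds for some $\beta\in[0,1]$, and the limit is $L_1$ up to location and scale. One can take $a_t=v_t$ if and only if $\beta>0$.*

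Under $(\mathrm R_\beta)$, choose $x_\varepsilon$ with $\varepsilon F(x_\varepsilon)/x_\varepsilon^2\to1$ as $\varepsilon\to0$, and put
$$\sigma_\varepsilon=x_\varepsilon\quad(\beta<1),\qquad \sigma_\varepsilon=\big(x_\varepsilon^2-1/v_\varepsilon\big)^{1/2}\quad(\beta=1).$$
For $\beta=1$ we shall see that $\sigma_\varepsilon^2\ge(\frac12-o(1))x_\varepsilon^2$. Skorokhod spaces carry the $J_1$ topology.

**Theorem 1.2.** *(a) Assume $(\mathrm R_\beta)$ with $0<\beta\le1$. Then, with both sides set to $0$ at $t=0$,*
$$X_\varepsilon(t):=\frac1{\sigma_\varepsilon}\Big(\frac{N_{\varepsilon t}}{v_{\varepsilon t}}-1\Big)\ \Longrightarrow\ Z(t):=-\frac1t\int_0^tu\,dL_u\qquad\text{in }D([0,\infty)).$$

*(b) Assume $(\mathrm R_0)$, and that $g$ is regularly varying at $0$ with index $\rho$. Then $\rho\ge1$, and there are deterministic functions $a_\varepsilon$ such that*
$$\frac{N_{\varepsilon t}-a_\varepsilon(t)}{\sigma_\varepsilon v_{\varepsilon t}}\ \Longrightarrow\ -t^{-\rho}\,L\Big(\frac{t^{1+\rho}}{1+\rho}\Big)\qquad\text{in }D((0,\infty)).$$

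*(c) Conversely, suppose that for some deterministic $a_\varepsilon(\cdot)$ and $b_\varepsilon>0$ the processes $(N_{\varepsilon t}-a_\varepsilon(t))/(b_\varepsilon v_{\varepsilon t})$ converge in law in $D((0,\infty))$ to a nondeterministic process. Then the hypotheses of (a) or of (b) hold.*

**Remark 1.3.** (a) In the setting of [11], $F(x)\sim Ax^{1-\beta}/(1-\beta)$ and $\sigma_\varepsilon\sim(A\varepsilon/(1-\beta))^{1/(1+\beta)}$. If $\Lambda(\{0\})=c>0$, then $\sigma_\varepsilon^2\sim c\varepsilon/2$. So Theorem 1.2(a) contains the limit theorems for $N/v$ of [11] and [12]. It also covers slowly varying corrections and measures with no density.

(b) Gaussian limits occur without an atom at zero. If $F(x)\sim(\log\frac1x)^{-p}$ with $p>0$, then $\sigma_\varepsilon^2\sim(2^p-\frac12)\,\varepsilon(\log\frac1\varepsilon)^{-p}$. Both terms in the definition of $\sigma_\varepsilon$ contribute.

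(c) Every $\rho\ge1$ occurs. Under $(\mathrm R_0)$, Lemmas 2.1(ii) and 2.3 give $h(q)\sim\int_{(1/q,1]}y^{-1}\Lambda(dy)$. Hence $F(x)\sim x(\log\frac1x)^p$ gives $\rho=1+1/p$, and $F(x)\sim x\exp((\log\frac1x)^{1/2})$ gives $\rho=1$. If $F(x)\sim x(\log\log\frac1x)^2$, then $\log g(t)\sim-1/t$. In that case $N_t$ has a $1$-stable limit, but there is no functional limit as in Theorem 1.2(c).

(d) For a density proportional to $y^{-\beta}(2+\sin\log y)$, $0<\beta<1$, no normalization of $N_t$ has a nondegenerate limit.

Both theorems rest on a result valid for every $\Lambda$. Define
$$G(x)=\int\frac{\Lambda(dy)}{x^2+y^2},\qquad \psi_\xi(x)=\int\Big(e^{i\xi y/x}-1-i\xi\frac yx\mathbf 1_{\{y\le x\}}\Big)\frac{\Lambda(dy)}{y^2},$$
$$Q(t,B)=\int_0^tG\big(B/g(u)\big)\,du,\qquad D(t)=\int_0^t\frac{du}{\Psi(v_u)} .$$

**Theorem 1.4.** *Let $t_k\to0$ and $B_k>0$. The sequence $(a_k-N_{t_k})/(B_k\Psi(v_{t_k}))$ is tight for some constants $a_k$ if and only if*
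$$\lim_{K\to\infty}\limsup_{k\to\infty}Q(t_k,KB_k)=0. \tag{T}$$
*Under (T) there are deterministic functions $w_k$, and processes $S_k$ with independent increments, such that*
$$\frac1{B_k}\sup_{0<s\le t_k}\Big|\frac{w_k(s)-N_s}{\Psi(v_s)}-S_k(s)\Big|\to0\quad\text{in probability}, \tag{1.2}$$
*and, for each $\xi\in\mathbb R$, uniformly in $s\le t_k$,*
$$\log E\,e^{i\xi S_k(s)/B_k}=\int_0^s\psi_\xi\big(B_k/g(u)\big)\,du+\frac{\xi^2D(s)}{2B_k^2}+o(1). \tag{1.3}$$

Without regular variation, the class of possible limits is as large as Theorem 1.4 allows.

**Theorem 1.5.** *If $t_k\to0$, $b_k>0$ and $(a_k-N_{t_k})/b_k$ converges in law, then the limit is infinitely divisible with Lévy measure carried by $(0,\infty)$. There is a single $\Lambda$ for which every such law arises in this way.*

Theorems 1.1 and 1.5 parallel the classical description of domains of attraction and Doeblin's universal laws [5, Chapter XVII]. For the small-time theory of Lévy processes see [9, 14].

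### 1.3. Main tools

We use the Poisson representation of $N$ from [11, 12], and the process $T(N_t)$, which already appears in [2]. The approximation in [11] has an error of order $t$, and for general $\Lambda$ this can exceed the fluctuations themselves. We therefore separate mergers at a time-dependent size $B/g(u)$, and center $N$ at the speed produced by the small mergers alone. In the coordinate $T(N)$, the remaining drift has a vanishing Lipschitz constant, whatever $\Lambda$ is.

For the necessity of regular variation, the difficulty is that the weight $g$ in (1.3) depends on $\Lambda$ and may itself be irregular. A last-passage argument selects time intervals on which $g$ is almost constant, and on these $G$ can be read off from the limit law.

Section 2 contains deterministic estimates, and Section 3 the linearization of $N$. Theorem 1.4 is proved in Section 4, Theorems 1.1 and 1.2 in Section 5, and Theorem 1.5 in Section 6. The value of a constant $C$ may change between occurrences.

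## 2. Preliminary results

Let $\nu(dy)=y^{-2}\Lambda(dy)$ on $(0,1]$, $\bar\nu(x)=\nu((x,1])$ and $H(x)=\int_{(x,1]}y\,\nu(dy)$. For $\lambda\ge1$ we have
$$\tfrac12\max\{x^{-2}F(x),\bar\nu(x)\}\le G(x)\le x^{-2}F(x)+\bar\nu(x),\qquad G(\lambda x)\le G(x)\le\lambda^2G(\lambda x). \tag{2.1}$$
By the Cauchy–Schwarz inequality, $H(x)^2\le\bar\nu(x)\le2G(x)$. For a Borel set $I$, define $\Psi_I$ and $h_I$ by restricting $\Lambda$ to $I$.

**Lemma 2.1.** *Let $q\ge2$ and $x>0$.*

*(i) $0\le qh_I'(q)\le2h_I(q)$. Hence $1\le\Psi(q)/\Psi(p)\le(q/p)^3$ for $2\le p\le q$.*

*(ii) $\Psi_I(q)\le q^2\Lambda(I)/2$ and $(1-1/(qx))H(x)\le h_{(x,1]}(q)\le H(x)$.*

*(iii) $h(q)^2\le2G(1/q)$.*

*(iv) $h$ increases strictly to $\infty$. On $(0,T(2)]$ we have $0\le g'\le2$ and $g(t)\le2t$.*

*Proof.* The formula
$$h_I(q)=\int_I\int_0^y\big(1-(1-r)^{q-1}\big)\,dr\,\frac{\Lambda(dy)}{y^2}$$
shows that $h_I$ is nondecreasing and concave, with $h_I(1)=0$, and that $h$ is strictly increasing. Thus $h_I'(q)\le h_I(q)/(q-1)$, which gives (i).

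Part (ii) follows from $qy-1\le(1-y)^q-1+qy\le\min(qy,q^2y^2/2)$ and $\bar\nu(x)\le H(x)/x$. It implies $h(q)\le\int(q^{-1}\vee y)^{-1}\Lambda(dy)$, and Jensen's inequality gives (iii).

Finally, $h$ is unbounded because $T$ is finite. So $g(0+)=0$, and $g'(t)=v_th'(v_t)/h(v_t)\in[0,2]$. ∎

In particular $G(0+)=\infty$, and $Q(t,\cdot)$ decreases continuously from $\infty$ to $0$.

Call a sequence $(t_k,B_k)$ *admissible* if $t_k\to0$ and $Q(t_k,B_k)\le Q_0$ for some finite $Q_0$. By (2.1), condition (T) implies admissibility, and multiplying $B_k$ by a constant preserves it. We usually drop the index $k$ and write
$$\delta_u=B/g(u),\qquad\text{so that}\qquad B\,\Psi(v_u)=v_u\delta_u .$$
Limits along such sequences are taken as $k\to\infty$ and are **uniform in $u,s\in(0,t]$**.

**Lemma 2.2.** *For an admissible sequence:*

*(i) $\int_0^tH(\delta_u)\,du\to0$ and $g(u)H(\delta_u)\to0$;*

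*(ii) $v_u\delta_u\to\infty$;*

*(iii) $\Psi(v_u)/v_u^2\le(\frac12+o(1))F(\zeta\delta_u)$ for each fixed $\zeta>0$.*

*Proof.* By Lemma 2.1(iv), $g\ge g(u)/2$ on $[u-g(u)/4,u]\subset(0,t]$. Restricting the integral $Q$ to this interval and using (2.1), we get
$$g(u)G(\delta_u)\le16Q_0. \tag{2.2}$$
Since $H^2\le2G$, it follows that $(g(u)H(\delta_u))^2\le32Q_0\,g(t)$. Also $\int_0^tH(\delta_u)du\le(2Q_0t)^{1/2}$. This proves (i).

By Lemma 2.1(iii), (2.1) and (2.2),
$$h(v_u)^2\le2G(1/v_u)\le2(1\vee v_u\delta_u)^2G(\delta_u)\le32Q_0(1\vee v_u\delta_u)^2h(v_u).$$
As $h(v_u)\ge h(v_t)\to\infty$, we obtain (ii).

Lemma 2.1(ii) gives $\Psi(v_u)\le\frac12v_u^2F(\delta_u)+\Psi(v_u)g(u)H(\delta_u)$. With (i), this is (iii) for $\zeta=1$. For other $\zeta$, replace $B$ by $\zeta B$. ∎

Let $\Lambda_\beta$ be the measure on $[0,\infty)$ with $\Lambda_\beta([0,x])=x^{1-\beta}$; thus $\Lambda_1$ is the unit mass at $0$. Let $\chi(\xi)$ be $\psi_\xi(1)$ computed with $\Lambda_\beta$ in place of $\Lambda$. The characteristic exponent of $L$ is $\chi(\xi)$ if $\beta=0$, and $\chi(\xi)-i\xi(1-\beta)/\beta$ if $\beta>0$.

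**Lemma 2.3.** *If $F$ is regularly varying at $0$, then $(\mathrm R_\beta)$ holds for some $\beta\in[0,1]$. As $x\to0$,*
$$\frac{x^2G(x)}{F(x)}\to\int\frac{\Lambda_\beta(dy)}{1+y^2},\qquad\frac{x^2\psi_\xi(x)}{F(x)}\to\chi(\xi),\qquad\frac{xH(x)}{F(x)}\to\frac{1-\beta}\beta\in[0,\infty].$$
*If $\beta>0$, then $g(t)\sim\beta t$, and $v$ is regularly varying at $0$ with index $-1/\beta$.*

*Proof.* The index is nonnegative because $F$ is monotone. An index above $1$ would give $\int y^{-1}\Lambda(dy)<\infty$ and make $h$ bounded.

The measures $\Lambda(x\,dy)/F(x)$ converge vaguely to $\Lambda_\beta$. Potter's bounds [4, Theorem 1.5.6] control the tails for integrands that are $O(y^{-2})$, and, when $\beta>0$, for those that are $O(y^{-1})$. This gives the three limits; for the last one with $\beta=0$, use Fatou's lemma.

For $\beta>0$, the same argument gives
$$\frac{xh(1/x)}{F(x)}\to\int(e^{-y}-1+y)\,y^{-2}\Lambda_\beta(dy)>0 .$$
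So $h$ is regularly varying with index $\beta$, and Karamata's theorem yields $T(q)\sim1/(\beta h(q))$. The remaining claims follow. ∎

## 3. Integral equations for $N$

Let $P_y$ be the law of a random set $A\subset\mathbb N$ that contains each integer independently with probability $y$. Let $\mu$ be the measure on pairs $(y,A)$ given by $\nu(dy)P_y(dA)$ on $\{y>0\}$, together with mass $\Lambda(\{0\})$ at $(0,\{i,j\})$ for each $i<j$. Let $\pi$ be a Poisson random measure with intensity $du\,\mu(dy,dA)$, and let $\hat\pi$ be its compensated version.

As in [11, 12], we construct the coalescent from $\pi$. Blocks are ordered by their least elements, and at an atom $(u,y,A)$ those with indices in $A$ merge. Put $\ell_n=|A\cap\{1,\dots,n\}|$ and $f_n=(\ell_n-1)^+$. At this atom $N$ decreases by $f_{N_{u-}}$.

**Lemma 3.1.** *For $n,n'\in\mathbb N$, a Borel set $I$, and $q,x>0$,*
$$\int_{y\in I}f_n\,d\mu=\Psi_I(n),\qquad\int_{y\in I}f_n^2\,d\mu=n(n-1)\Lambda(I)-\Psi_I(n)\ge\tfrac12n(n-1)\Lambda(I), \tag{3.1}$$
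$$\int_{y\in I}(f_n-f_{n'})^2d\mu\le|n(n-1)-n'(n'-1)|\,\Lambda(I),\qquad\int_{y\le x}f_n^3\,d\mu\le n^2(1+nx)F(x), \tag{3.2}$$
$$\int(f_n-qy)^2\,dP_y\le3\big(1+ny+(n-q)^2y^2\big). \tag{3.3}$$

*Proof.* Under $P_y$, $\ell_n$ is binomial. This gives the first identity and (3.3). It also shows that $\ell_n(\ell_n-1)$ and $\ell_n(\ell_n-1)(\ell_n-2)$ have integrals $n(n-1)\Lambda(I)$ and $n(n-1)(n-2)\int_Iy\,\Lambda(dy)$ over $\{y\in I\}$. Now use
$$f_n^2=\ell_n(\ell_n-1)-f_n\ge\tfrac12\ell_n(\ell_n-1),\qquad f_n^3\le\ell_n(\ell_n-1)^2,$$
and, for $n\ge n'$,
$$(f_n-f_{n'})^2\le f_n^2-f_{n'}^2\le\ell_n(\ell_n-1)-\ell_{n'}(\ell_{n'}-1).\qquad∎$$

The next bound is a variant of [11, Lemma 3.7]. It is needed only near time zero in Theorem 1.2(a).

**Lemma 3.2.** *Let $X_s=N_s/v_s-1$ and $\tau_0=\inf\{s>0:|X_s|>1/2\}$. For $t,x>0$,*
$$E\sup_{0<s\le t\wedge\tau_0}|X_s|\le C\big((tF(x))^{1/2}+tH(x)\big).$$

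*Proof.* Let $M_s=\int_{(0,s\wedge\tau_0]}v_u^{-1}f_{N_{u-}}\,d\hat\pi$. For $0<r<s\le\tau_0$, integration by parts gives
$$X_s+\int_r^s\frac{N_u}{v_u}\big(h(N_u)-h(v_u)\big)\,du=X_r-(M_s-M_r).$$
The integrand has the sign of $X_u$. In this situation [2, Lemma 10] bounds $\sup|X|$ by twice the supremum of the absolute value of the right side. Letting $r\to0$, we get $\sup|X|\le4\sup|M|$ on $(0,t\wedge\tau_0]$.

Split $M$ at $y=x$ and use (3.1). Doob's inequality bounds the contribution of $y\le x$ by $C(tF(x))^{1/2}$. The part with $y>x$ has expected total variation at most $CtH(x)$. ∎

We now freeze the number of blocks in the noise. Let
$$n_u=\lceil v_u\rceil,\qquad z=z_u(A)=\frac{f_{n_u}(A)}{\Psi(v_u)},\qquad U_s=\int_{(0,s]}z\,d\hat\pi .$$
Since $\int z^2d\mu\le4g(u)^2$, the process $U$ is well defined. It has independent increments.

Given an admissible sequence, call an atom with $u\le t$ *small* if $y\le\delta_u$, and *large* otherwise. The number of large atoms is Poisson with mean at most $2Q_0$. Define
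$$S_s=\int_{(0,s]}z\mathbf 1_{\{y\le\delta_u\}}\,d\hat\pi+\int_{(0,s]}z\mathbf 1_{\{y>\delta_u\}}\,d\pi,\qquad m(s)=\int_0^sg(u)H(\delta_u)\,du .$$
Note that $S-U$ is deterministic. Let $J$ be the second integral in $S_t$. By (2.1),
$$\int_0^tg(u)^2F(\delta_u)\,du\le2Q_0B^2 . \tag{3.4}$$
Doob's inequality therefore shows that the first integral in $S$ is $O_P(B)$, uniformly on $[0,t]$. Below, $o_P(Y)$ denotes a quantity bounded by $Y$ times a sequence that tends to $0$ in probability.

**Proposition 3.3.** *For an admissible sequence there are deterministic functions $w$ such that*
$$\sup_{0<s\le t}\Big|\frac{w_s-N_s}{\Psi(v_s)}-S_s\Big|=o_P(B+J), \tag{3.5}$$
$$w_s/v_s\to1,\qquad w_s-v_s=(1+o(1))\,\Psi(v_s)\,m(s). \tag{3.6}$$
*Moreover, with probability tending to one, $\frac12g(u)y\le z\le2g(u)y$ at every large atom.*

*Proof.* By (1.1), we can choose $\eta=\eta_k\to0$ with $\eta\ge1/v_t$ such that
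$$\tau=\inf\{s>0:|N_s/v_s-1|>\eta\}$$
satisfies $P(\tau>t)\to1$. All expectations below are computed for processes stopped at $\tau$, and all pathwise statements are made on $\{\tau>t\}$.

The process $\Theta_s=T(N_s)$ starts at $0$ and is the sum of its jumps. By Lemma 2.1(i), at each atom,
$$\Delta\Theta_u=\tilde z\,\big(1+O(f_{N_{u-}}/v_u)\big),\qquad\text{where }\tilde z=\frac{f_{N_{u-}}}{\Psi(N_{u-})}. \tag{3.7}$$
Also $f_{N_{u-}}/v_u\le2\eta$ and $\Psi(N_{u-})=(1+O(\eta))\Psi(v_u)$.

*Step 1: small atoms.* By (3.7), replacing $\Delta\Theta_u$ by $\tilde z$ at all small atoms costs at most $C\sum g(u)f_{N_{u-}}^2/v_u^2$. By (3.1), the Cauchy–Schwarz inequality and (3.4), the expectation of this sum is at most
$$C\int_0^tg(u)F(\delta_u)\,du\le C\Big(t\int_0^tg(u)^2F(\delta_u)\,du\Big)^{1/2}\le CB\sqrt t .$$
The sum of $\tilde z$ over small atoms has compensator $\int_0^s(1-d_u(\Theta_u))\,du$, where
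$$d_u(r)=h_{(\delta_u,1]}(v_r)/h(v_r)\in[0,1],\qquad d_u(0)=0 .$$
By (3.1) and (3.2), for $u\le\tau$,
$$\int_{y\le\delta_u}(\tilde z-z)^2\,d\mu\le C\eta\,g(u)^2F(\delta_u).$$
So (3.4) and Doob's inequality allow us to replace $\tilde z$ by $z$ in the compensated sum, with a uniform error $O_P(B\sqrt\eta)$.

*Step 2: large atoms.* Let $|n/v_u-1|\le\eta$, $y>\delta_u$ and $\zeta>0$. By (3.3) and Lemma 2.2(ii),
$$P_y\Big(\Big|\frac{f_n}{v_uy}-1\Big|>\zeta\Big)\le\frac C{\zeta^2}\Big(\frac1{v_u\delta_u}+\eta^2\Big)\to0 .$$
Apply this with $n=N_{u-}$ and with $n=n_u$, and use the compensation formula. The expected number of large atoms at which either deviation exceeds $\zeta$ tends to $0$. Thus $z$ and $\Delta\Theta_u$ both equal $(1+o_P(1))g(u)y$, simultaneously at all large atoms. This proves the last assertion. Together with Step 1, it gives
$$\Theta_s=s-\int_0^sd_u(\Theta_u)\,du+S_s+R_s,\qquad\sup_{s\le t}|R_s|=o_P(B+J). \tag{3.8}$$

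*Step 3: the centering.* By Lemma 2.1(i), the logarithmic derivative of $h_I/h$ with respect to $\log q$ lies in $[-2,2]$. Since $(\log v_r)'=-h(v_r)$, for $0<r\le T(2)$ we obtain
$$|d_u'(r)|\le2d_u(r)h(v_r)\le2H(\delta_u).$$
By Lemma 2.2(i), $\gamma:=2\int_0^tH(\delta_u)du\to0$. The contraction principle therefore gives a unique continuous $\theta:[0,t]\to[0,t]$ with
$$\theta_s=s-\int_0^sd_u(\theta_u)\,du .$$
We have $\theta_u\le u$, so $d_u(\theta_u)\le g(u)H(\delta_u)$. Hence
$$0\le s-\theta_s\le m(s)\le\gamma g(s)/2 .$$
Put $w_s=v_{\theta_s}$. Then $w'_s=-\Psi_{[0,\delta_s]}(w_s)$ almost everywhere, so $w$ is the speed produced by the small atoms. By uniqueness, it does not depend on the horizon $t$. As $g'\le2$,
$$0\le\log\frac{w_s}{v_s}=\int_{\theta_s}^s\frac{du}{g(u)}\le\frac{\gamma/2}{1-\gamma}\to0 .$$
Lemmas 2.1(i), 2.1(ii) and 2.2(ii) now give $d_u(\theta_u)=(1+o(1))g(u)H(\delta_u)$. So $s-\theta_s=(1+o(1))m(s)$, and the mean value theorem for $v$ yields (3.6).

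*Step 4: conclusion.* Write $\|\cdot\|$ for the supremum norm on $[0,t]$. Subtracting the equation for $\theta$ from (3.8), we get
$$\|\Theta-\theta-S\|\le\|R\|+\gamma\|\Theta-\theta-S\|+\gamma\|S\| .$$
Since $\|S\|\le O_P(B)+J$, the left side is $o_P(B+J)$. Finally, $w_s-N_s=\Psi(p)(\Theta_s-\theta_s)$ for some $p$ between $N_s$ and $w_s$, and $\Psi(p)/\Psi(v_s)\to1$. This proves (3.5). ∎

## 4. Proof of Theorem 1.4

Two lemmas remain to be shown. The first identifies the scale of the fluctuations. The second averages out the random set $A$.

**Lemma 4.1.** *The tightness criterion in Theorem 1.4 holds, and (T) implies $J=O_P(B)$.*

**Lemma 4.2.** *Assume (T). Let $\varphi:[0,\infty)\to\mathbb C$ be bounded, with three bounded derivatives and $\varphi(0)=0$. Then*
$$\int_0^s\!\!\int\Big[\varphi\Big(\frac zB\Big)-\varphi'(0)\frac zB\mathbf 1_{\{y\le\delta_u\}}\Big]d\mu\,du=\int_0^s\!\!\int\Big[\varphi\Big(\frac y{\delta_u}\Big)-\varphi'(0)\frac y{\delta_u}\mathbf 1_{\{y\le\delta_u\}}\Big]\frac{\Lambda(dy)}{y^2}\,du-\frac{\varphi''(0)D(s)}{2B^2}+o(1).$$

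Lemma 4.1 and (3.5) give (1.2). For $\varphi(x)=e^{i\xi x}-1$, the left side in Lemma 4.2 is $\log Ee^{i\xi S_s/B}$, so we get (1.3). This proves Theorem 1.4.

In both proofs we use that $z/B=f_{n_u}/(v_u\delta_u)$. By Lemmas 3.1 and 2.2(ii), for fixed $0<\zeta\le1$ and large $k$,
$$\int_{y\le\delta_u}(z/B)^2d\mu\ge\frac{F(\delta_u)}{4\delta_u^2},\qquad\int_{y\le\zeta\delta_u}(z/B)^3d\mu\le C\zeta\,\frac{F(\delta_u)}{\delta_u^2}. \tag{4.1}$$
We also write
$$V(s)=\int_0^s\delta_u^{-2}F(\delta_u)\,du,\qquad p(K)=\int_0^t\bar\nu(K\delta_u)\,du .$$

### 4.1. Proof of Lemma 4.1

First let the sequence be admissible. Put $W=(w_t-N_t)/(B\Psi(v_t))$ and $S^\circ=S_t-J$. By (3.5),
$$W=S^\circ/B+J/B+o_P(1+J/B). \tag{4.2}$$
Here $S^\circ/B$ is tight and independent of $J$, and $P(J=0)\ge e^{-2Q_0}$. If $W-\alpha_k$ is tight for some constants $\alpha_k$, then restricting to $\{J=0\}$ shows that $\alpha_k$ is bounded. So tightness after some centering is equivalent to tightness of $J/B$.

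The number of atoms with $y>K\delta_u$ is Poisson with mean $p(K)$. By the last assertion of Proposition 3.3, $J/B$ is therefore tight exactly when $\lim_{K\to\infty}\limsup_kp(K)=0$. This is equivalent to (T), because for $K\ge1$,
$$p(K)\le2Q(t,KB),\qquad Q(t,K^2B)\le p(K)+2K^{-2}Q(t,B).$$

It remains to show that tightness forces admissibility. Suppose instead that $Q(t_k,B_k)\to\infty$ along a subsequence. Choose $B_k'$ with $Q(t_k,B_k')=1$. By (2.1), $B_k'/B_k\to\infty$. Define all quantities with $B'$ in place of $B$. Then $W-\alpha_k\to0$ in probability for some constants $\alpha_k$.

Restricting (4.2) to $\{J=0\}$ and using independence, we find that $S^\circ/B'-\alpha_k\to0$ in probability. By (4.1) and the inequality $1-\cos x\ge x^2/2-|x|^3/6$,
$$-\log\big|Ee^{i\xi S^\circ/B'}\big|\ge(\xi^2/8-C|\xi|^3)\,V(t).$$
A small fixed $\xi\ne0$ shows that $V(t)\to0$. Next, (4.2) now reads $J/B'=o_P(1+J/B')$. Hence $J/B'\to0$ in probability, and $p(1)\to0$. This contradicts $1=Q(t,B')\le V(t)+p(1)$. ∎

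### 4.2. Proof of Lemma 4.2

Write $\varphi(x)=\varphi'(0)x+\varphi''(0)x^2/2+e(x)$, where $|e(x)|\le Cx^3$ and $|e'(x)|\le Cx$.

Consider the quadratic term on $\{y\le\delta_u\}$. By Lemmas 2.1 and 2.2(i), $\Psi_{[0,\delta_u]}(n_u)=(1+o(1))\Psi(v_u)$. Thus (3.1) and Lemma 2.2(iii) give
$$\int_{y\le\delta_u}(z/B)^2d\mu=\frac{F(\delta_u)}{\delta_u^2}-\frac1{B^2\Psi(v_u)}+o\big(G(\delta_u)\big).$$
After integration in $u$, this accounts for the quadratic term on the right side and for the term containing $D$.

It remains to compare $e(z/B)$ with $e(y/\delta_u)$ for $y\le\delta_u$, and $\varphi(z/B)$ with $\varphi(y/\delta_u)$ for $y>\delta_u$. Fix $0<\zeta<1<K$.

- On $\{y\le\zeta\delta_u\}$, both integrals are $O(\zeta)$, by (4.1).
- On $\{y>K\delta_u\}$, both are $O(Q(t,KB))$, since $\varphi$ is bounded.
- The remaining region has mass at most $p(\zeta)\le2Q_0/\zeta^2$. There, (3.3) and Lemma 2.2(ii) show that $\int(z/B-y/\delta_u)^2dP_y\to0$ uniformly. The bounds on $e'$ and $\varphi'$ then make the difference of the integrals $o(1)$.

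Let $k\to\infty$, and then $\zeta\to0$ and $K\to\infty$, using (T). ∎

## 5. Proofs of Theorems 1.1 and 1.2

### 5.1. Sufficiency of regular variation

Assume $(\mathrm R_\beta)$. Consider a sequence with $t\to0$ and $V(t)$ bounded. Suppose that $\phi$ is bounded on each half-line $[x_0,\infty)$, $x_0>0$, and that $x^2\phi(x)/F(x)\to c$ as $x\to0$. Then
$$\int_0^s\phi(\delta_u)\,du=cV(s)+o(1), \tag{5.1}$$
because the times with $\delta_u\ge x_0$ contribute $O(t)$ to both integrals.

Taking $\phi(x)=G(Kx)$ and using Lemma 2.3, we see that $Q(t,KB)=CK^{-1-\beta}V(t)+o(1)$. So (T) holds. Taking $\phi=\psi_\xi$ in (1.3) gives
$$\log Ee^{i\xi S_s/B}=V(s)\chi(\xi)+\frac{\xi^2D(s)}{2B^2}+o(1). \tag{5.2}$$
Since $D(t)/B^2=\int_0^t\delta_u^{-2}\Psi(v_u)v_u^{-2}du$, Lemma 2.2(iii) and (5.1) give, for each $\zeta>0$,
$$D(t)/B^2\le\tfrac12\zeta^{1-\beta}V(t)+o(1). \tag{5.3}$$
In particular, $D(t)/B^2\to0$ when $\beta<1$. Finally, $m(s)/B=\int_0^sH(\delta_u)\delta_u^{-1}du$. For $\beta>0$ this gives
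$$m(s)/B=\tfrac{1-\beta}\beta V(s)+o(1). \tag{5.4}$$
For $\beta=0$, the same splitting at $x_0$ shows that $m(t)/B\to\infty$ whenever $V(t)$ stays away from $0$.

*The one-dimensional limit for $\beta=0$.* Choose $B=B_t$ with $Q(t,B_t)=\pi/2$. Then $V(t)$ is bounded by (2.1), and $V(t)\to1$ by (5.1). By (1.2) and (5.2),
$$\frac{w_t-N_t}{B_t\Psi(v_t)}\Longrightarrow L_1 .$$
By (3.6), $(w_t-v_t)/(B_t\Psi(v_t))\to\infty$. The convergence of types theorem therefore rules out $a_t=v_t$.

*Functional limits.* Assume also that $g$ is regularly varying with index $\rho$. Then $\rho\ge1$ because $g(t)\le2t$. For $\beta>0$ this assumption holds with $\rho=1$, by Lemma 2.3.

Take $B=g(\varepsilon)x_\varepsilon$ and a horizon $\varepsilon t^*$, with $t^*$ arbitrary but fixed. For $u>0$ we have $\delta_{\varepsilon u}\sim x_\varepsilon u^{-\rho}$, so
$$\varepsilon\,\delta_{\varepsilon u}^{-2}F(\delta_{\varepsilon u})\to u^{\rho(1+\beta)} .$$
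For $u\le t^*$ the left side is at most $2\varepsilon G(\delta_{\varepsilon t^*})=O(1)$. Hence, uniformly in $t\le t^*$,
$$V(\varepsilon t)\to\frac{t^{1+\rho(1+\beta)}}{1+\rho(1+\beta)}. \tag{5.5}$$

We use the following standard fact. Processes with independent increments converge in law in the Skorokhod space if their characteristic exponents converge, for each $\xi$ and locally uniformly in time, to those of a stochastically continuous process with independent increments. Indeed, finite-dimensional distributions converge, and increments over short intervals are uniformly small in probability. By independence of increments, this is Aldous' criterion [10, Theorems 16.10 and 16.11].

If $\beta=0$, then (1.2), (5.2) and (5.5) give
$$\frac{w_{\varepsilon t}-N_{\varepsilon t}}{B\Psi(v_{\varepsilon t})}\Longrightarrow L\Big(\frac{t^{1+\rho}}{1+\rho}\Big).$$
Multiply by $-g(\varepsilon)/g(\varepsilon t)$, which converges to $-t^{-\rho}$ locally uniformly on $(0,\infty)$. This proves Theorem 1.2(b), with $a_\varepsilon(t)=w_{\varepsilon t}$ on intervals that increase slowly to $(0,\infty)$.

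Now let $\beta>0$. By (1.2), (3.6) and (5.4), the process
$$Y_\varepsilon(t)=\frac{v_{\varepsilon t}-N_{\varepsilon t}}{g(\varepsilon)\sigma_\varepsilon\Psi(v_{\varepsilon t})}$$
differs from $(S_{\varepsilon t}-m(\varepsilon t))/(g(\varepsilon)\sigma_\varepsilon)$ by $o_P(1)$, uniformly in $t\le t^*$, provided that $x_\varepsilon/\sigma_\varepsilon$ is bounded.

For $\beta<1$ we have $\sigma_\varepsilon=x_\varepsilon$. By (5.2)–(5.5), the exponent of $(S_{\varepsilon t}-m(\varepsilon t))/B$ converges to $t^{2+\beta}/(2+\beta)$ times that of $L_1$. This is the exponent of $\int_0^tu\,dL_u$.

For $\beta=1$, Lemma 2.3 and Karamata's theorem give
$$\frac{D(\varepsilon t)}{B^2}=\frac1{B^2}\int_0^{\varepsilon t}\frac{g(u)}{v_u}\,du\sim\frac{t^3}3\,r_\varepsilon,\qquad r_\varepsilon=\frac1{v_\varepsilon x_\varepsilon^2}.$$
By (5.3) and (5.5), $r_\varepsilon\le\frac12+o(1)$. So (5.2) equals $-\xi^2t^3(1-r_\varepsilon)/6+o(1)$, uniformly in $t\le t^*$, while $\sigma_\varepsilon^2=x_\varepsilon^2(1-r_\varepsilon)$. We may pass to subsequences along which $r_\varepsilon$ converges. In both cases we conclude that
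$$Y_\varepsilon(t)\Longrightarrow\int_0^tu\,dL_u\qquad\text{in }D([0,\infty)).$$

We have $X_\varepsilon(t)=-Y_\varepsilon(t)g(\varepsilon)/g(\varepsilon t)$, and it remains to handle the singularity at $t=0$. For $0<r<1$,
$$-Y_\varepsilon(t)\frac{g(\varepsilon)}{g(\varepsilon(t\vee r))}\Longrightarrow-\frac1{t\vee r}\int_0^tu\,dL_u .$$
These processes differ from $X_\varepsilon$ and $Z$ by at most $\sup_{t\le r}|X_\varepsilon(t)|$ and $\sup_{t\le r}|Z(t)|$, respectively. Integration by parts bounds the latter by $2\sup_{t\le r}|L_t|$. For the former, apply Lemma 3.2 with $x=x_\varepsilon$. Since $H(x)\le CF(x)/x$ for small $x$,
$$E\sup_{t\le r,\ \varepsilon t\le\tau_0}|X_\varepsilon(t)|\le C\sqrt r ,$$
and $P(\tau_0>\varepsilon)\to1$. Letting $r\to0$ and applying the approximation theorem [10, Theorem 4.28] proves Theorem 1.2(a).

Its value at $t=1$ gives the one-dimensional limit for $\beta>0$, with $a_t=v_t$. By convergence of types, all assertions of Theorem 1.1 are now proved except the implication $1\Rightarrow2$.

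### 5.2. Necessity of regular variation

Assume statement 1 of Theorem 1.1, and put $B_t=b_t/\Psi(v_t)$. By Theorem 1.4, (T) holds along every sequence $t\to0$, and suitable translates of $U_t/B_t$ converge to a nondegenerate law.

*Step 1: a continuous normalization.* The variable $U_t$ is infinitely divisible with no Gaussian part. Its Lévy measure is the image of $du\,\mu$ under $z$. Put
$$Q^*(t,B)=\int_0^t\!\!\int\frac{z^2}{B^2+z^2}\,d\mu\,du .$$
Convergence of infinitely divisible laws implies weak convergence of their Lévy–Khintchine measures [6, §19]. So there is a nonzero measure $\mathcal K$ on $[0,\infty)$ such that, for every $\lambda>0$,
$$Q^*(t,\lambda B_t)\to Q_\infty(\lambda):=\int\frac{\mathcal K(dx)}{\lambda^2+x^2}<\infty. \tag{5.6}$$
The function $Q_\infty$ is smooth, and $Q_\infty'<0$.

The function $Q^*$ is continuous, strictly increasing in $t$, and strictly decreasing in $B$. For $t$ in some interval $(0,t_0]$, the equation $Q^*(t,B(t))=Q_\infty(1)$ therefore defines a continuous, strictly increasing function $B(t)\sim B_t$. Both (T) and (5.6) remain true with $B(t)$ in place of $B_t$. Since $Q^*(t,B)\le4tg(t)^2/B^2$, the continuous positive function
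$$r(t)=B(t)/g(t)$$
tends to $0$ as $t\to0$.

*Step 2: last passage.* Fix $c>1$. For small $x>0$, define $t_1<t_2$ by
$$t_1=\sup\{t\le t_0:r(t)\le x\},\qquad B(t_2)=cB(t_1).$$
Both times tend to $0$ with $x$. We have $r(t_1)=x<r(t_2)$, and therefore $g(t_2)<cg(t_1)$. With $B=B(t_1)$ and $\delta_u=B/g(u)$, this means that
$$x/c\le\delta_u\le x\qquad(t_1\le u\le t_2). \tag{5.7}$$
The pairs $(t_2,B)$ satisfy (T). Apply Lemma 4.2 with $\varphi(y)=y^2/(\lambda^2+y^2)$ at $s=t_1$ and $s=t_2$, subtract, and use (5.6). As $x\to0$,
$$Q_\infty(\lambda/c)-Q_\infty(\lambda)+o(1)=\int_{t_1}^{t_2}G(\lambda\delta_u)\,du-\frac\Delta{\lambda^2},\qquad\Delta=\frac{D(t_2)-D(t_1)}{B^2}. \tag{5.8}$$
By (5.7) and (2.1), the integrand lies between $G(\lambda x)$ and $c^2G(\lambda x)$. Also $F(\delta/2)\le\frac54\delta^2G(\delta)$. So Lemma 2.2(iii) with $\zeta=\frac12$ gives, for small $x$,
$$0\le\Delta\le\tfrac23\int_{t_1}^{t_2}G(\delta_u)\,du\le\tfrac23c^2(t_2-t_1)G(x). \tag{5.9}$$

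By a diagonal argument, we can let $c=c(x)\downarrow1$ so slowly that (5.9) remains true and the error in (5.8) is $o(c-1)$ for every rational $\lambda$. Put
$$\Gamma(x)=x^2G(x),\qquad \alpha(x)=\frac{(c-1)x^2}{t_2-t_1},\qquad\Phi(\lambda)=-\lambda^3Q_\infty'(\lambda)>0 .$$
Multiplying (5.8) by $\lambda^2/(c-1)$ gives
$$\Phi(\lambda)+o(1)=(1+o(1))\frac{\Gamma(\lambda x)}{\alpha(x)}-\frac\Delta{c-1},\qquad0\le\frac\Delta{c-1}\le\Big(\frac23+o(1)\Big)\frac{\Gamma(x)}{\alpha(x)} .$$
The case $\lambda=1$ shows that $\Gamma/\alpha$ is bounded away from $0$ and $\infty$. Subtracting this case from the general one, we obtain
$$\frac{\Gamma(\lambda x)-\Gamma(x)}{\alpha(x)}\to\Phi(\lambda)-\Phi(1). \tag{5.10}$$
As $\Gamma$ is nondecreasing and $\Phi$ is continuous, (5.10) extends to all $\lambda>0$.

*Step 3: regular variation.* If $\Phi$ is constant, (5.10) shows that $\Gamma$ is slowly varying. Otherwise we apply the theorem on extended regular variation [8, Theorems B.2.1 and B.2.2], after the substitution $x\mapsto1/x$. It states the following.

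- The limit in (5.10) equals $C_0(\lambda^\gamma-1)/\gamma$ for some $C_0\ne0$ and $\gamma\in\mathbb R$, read as $C_0\log\lambda$ if $\gamma=0$.
- The function $\alpha$ is equivalent to a regularly varying function of index $\gamma$.
- If $\gamma>0$, then $\Gamma(x)-\Gamma(0+)\sim(C_0/\gamma)\alpha(x)$.

Here $C_0>0$ by monotonicity. The limit in (5.10) is bounded below by $-\Phi(1)$, which forces $\gamma>0$. Then $\alpha(x)\to0$, so $\Gamma(0+)=0$, and $\Gamma\sim(C_0/\gamma)\alpha$ is regularly varying.

In either case $G$ is regularly varying with index $\gamma-2$, for some $\gamma\ge0$. We must have $\gamma\le1$, since otherwise $F\le2\Gamma$ would make $h$ bounded. Finally,
$$G(x)=\int_0^\infty e^{-x^2u}\hat F(u)\,du,\qquad\hat F(u)=\int e^{-uy^2}\Lambda(dy),$$
and $\hat F$ is monotone. Karamata's Tauberian theorem for monotone densities shows that $\hat F$ is regularly varying at $\infty$ with index $-\gamma/2$. His Tauberian theorem at the origin then shows that $F$ is regularly varying with index $\gamma$; see [5, Section XIII.5, Theorems 4 and 3]. This completes the proof of Theorem 1.1. ∎

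### 5.3. Proof of Theorem 1.2(c)

Denote the given processes by $Y_\varepsilon$ and their limit by $Y$. All but countably many times are almost sure continuity points of $Y$, and we consider only such times. By right continuity, $Y(s)$ is nondegenerate for one of them. Theorem 1.1 gives $(\mathrm R_\beta)$, so we need only show that $g$ is regularly varying.

For each $t$, Theorem 1.4 gives
$$Y_\varepsilon(t)=-\frac{U_{\varepsilon t}}{b_\varepsilon g(\varepsilon t)}+c_\varepsilon(t)+o_P(1),$$
with deterministic $c_\varepsilon(t)$. Let $t>s$, and let $\gamma\in[0,1]$ be a limit point of $g(\varepsilon s)/g(\varepsilon t)$. Since $U$ has independent increments, $Y(t)-\gamma Y(s)$ is independent of $Y(s)$.

At most one $\gamma$ has this property. Indeed, two such values would make a probability law invariant under a nonzero translation, because $Y(s)$ is nondegenerate. Hence $g(\varepsilon s)/g(\varepsilon t)$ converges to some $\gamma(t)$.

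If $\gamma(t)=0$ along a sequence $t\downarrow s$, right continuity would make $Y(s)$ independent of itself. So $\gamma(t)>0$ on a set of positive Lebesgue measure. By the characterization theorem [4, Theorem 1.4.1], $g$ is regularly varying. ∎

## 6. Limits without regular variation

We prove Theorem 1.5. Its first assertion follows from (1.2), because the infinitely divisible laws with Lévy measure on $(0,\infty)$ form a weakly closed set.

For the second assertion, note that the set of attainable limits is closed under translations and weak limits. It therefore suffices to attain each compound Poisson law whose Lévy measure $\Pi\ne0$ has finitely many atoms, with positive rational locations and weights. List these measures as $(\Pi_j)_{j\ge2}$ so that each occurs infinitely often, and so that the support and the total mass of $\Pi_j$ lie in $[1/j,j]$.

Set $\lambda_0=\lambda_1=10$ and, for $j\ge2$,
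$$y_j=e^{-\lambda_{j-2}},\qquad\lambda_j=\lambda_{j-1}^{3/2}/y_j .$$
Then $\log\lambda_j\sim\lambda_{j-2}$. Every power of $\lambda_{j-1}$ is $o(\lambda_j)$, and every power of $j$ is $o(\lambda_{j-2})$.

Let $\nu_j$ be $\lambda_j$ times the image of $\Pi_j$ under $x\mapsto y_jx$, and let $\Lambda(dy)=y^2\sum_j\nu_j(dy)$. This measure is finite. We do not normalize it, since Theorem 1.4 is invariant under the corresponding time change.

Put
$$H_j=\sum_{i\le j}\int y\,\nu_i(dy),\qquad p_j=\frac{j^2}{y_j},\qquad p_j'=\frac1{j^3\lambda_j^{3/2}y_{j+1}} .$$
We have $j^{-2}\le H_j\lambda_{j-1}^{-3/2}\le Cj^2$ and $\sum_{i>j}\int y^2\nu_i(dy)\le C/p_j'$. Lemma 2.1(ii), with $x=y_j/(2j)$, shows that $h\sim H_j$ uniformly on $[p_j,p_j']$. Moreover,
$$\log(p_j'/p_j)\sim\lambda_{j-1},\qquad\log(p_{j+1}/p_j')=O(\lambda_{j-2}).$$
As $h$ is increasing, $\int_{p_j}^{p_{j+1}}dq/\Psi(q)\le Cj^2\lambda_{j-1}^{-1/2}$. This is summable, so the coalescent comes down from infinity. The same estimates give
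$$T(p_j')\le Cj^2\big(\lambda_{j-2}\lambda_{j-1}^{-3/2}+\lambda_j^{-1/2}\big)\ll\lambda_{j-1}^{-1}\ll C^{-1}j^{-2}\lambda_{j-1}^{-1/2}\le T(p_j).$$
Let $t_j=1/\lambda_j$. For each $s\in(0,1]$, it follows that $v_{st_j}\in[p_{j+1},p_{j+1}']$ for large $j$. Hence $g(st_j)/g(t_j)\to1$.

Take $B_j=y_jg(t_j)$. Then $\delta_u\ge y_j$ for $u\le t_j$, and $\delta_{st_j}\sim y_j$. Also,
$$t_j\sum_{i<j}\nu_i((0,1])\to0,\qquad\frac{t_j}{y_j^2}\sum_{i>j}\int y^2\nu_i(dy)\to0,\qquad\frac{D(t_j)}{B_j^2}\le\frac{Ct_jH_{j+1}}{y_j^2p_{j+1}}\to0 .$$
So only $\nu_j$ contributes to $Q$ and to (1.3) in the limit. Along the indices with $\Pi_j=\Pi$,
$$\limsup_jQ(t_j,KB_j)\le\int\frac{x^2}{K^2+x^2}\,\Pi(dx),$$
and (T) holds. After subtracting a term linear in $\xi$, the exponent (1.3) at $s=t_j$ converges to $\int(e^{i\xi x}-1)\Pi(dx)$, by dominated convergence. By (1.2), the compound Poisson law with Lévy measure $\Pi$ is attained. ∎
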